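# The Price of Distribution Independence in Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *expected distortion* of a voting rule measures how close its outcome comes to the optimal social welfare when utilities are random. We determine how much is lost by not knowing their distribution. With $n$ voters and $m$ alternatives, a simple randomized rule is within a factor $O(\log\min\{n,m\})$ of the best rule tailored to the distribution. This holds on every preference profile and for every distribution that treats voters symmetrically, however correlated or heavy-tailed. The bound is tight even for Bernoulli utilities, and deterministic rules must lose a linear factor. We then let each voter report a single number. For i.i.d. utilities, a deterministic, distribution-independent rule now achieves *constant* ex ante expected distortion against the true optimum, for every distribution and all $n,m$. These results confirm, in asymptotic form, a conjecture of Gonczarowski et al., and answer a question of Caragiannis and Fehrs.

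## 1 Introduction

A ranked ballot says which alternatives a voter prefers, but not by how much. A voting rule may therefore elect an alternative whose *social welfare* (sum of utilities) is far from optimal. The *distortion* of the rule quantifies this loss (Procaccia and Rosenschein, 2006), and in the worst case the loss is polynomial in the number of alternatives.

Gonczarowski et al. (2023) proposed a less pessimistic measure. They keep the worst case over rankings, draw utilities from a distribution $\mathcal D$, and study the *expected* ratio between the welfare of the winner and the optimal welfare. Since $\mathcal D$ is rarely known, they ask for rules that are *distribution independent*. Their rule, binomial voting, obtains a $\nu/2$ fraction of the best achievable expected welfare when utilities are i.i.d. on $[0,1]$ with median $\nu$.

This leaves much of their question open. The guarantee vanishes with the median. It carries over to expected distortion only when the election is large relative to $\mathcal D$. It also assumes independent utilities, which they identify as a main limitation.

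Our goal is to **find the best expected distortion guarantee that one rule can give for all distributions at once, and the extra information needed to make it constant.**

### 1.1 Our Results

Let $r=\min\{n,m\}$. We allow any *exchangeable* prior, a class that contains the i.i.d. priors and permits arbitrary correlation among each voter's utilities.

We begin in Section 3 with a structural result. On every profile, expected distortion agrees with some positional score up to a factor of 3. This holds for all $n$ and $m$, even though maximizing expected *welfare* can be a factor $\Omega(m)$ from optimal for expected distortion.

Section 4 determines the price of distribution independence. *Random-quota voting* runs Bucklin's rule with a random quota in place of a majority. It obtains a $\frac{1}{3(1+\ln r)}$ fraction of the best achievable expected distortion and a $\frac1{1+\ln r}$ fraction of the best achievable expected welfare. For either objective, no rule guarantees more than $\frac{1+o(1)}{\ln r}$, even for i.i.d. Bernoulli utilities. Deterministic rules guarantee at most $(1+o(1))(\frac1n+\frac1m)$. Plurality is thus essentially the best of them, as Gonczarowski et al. conjectured.

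In Section 5 we change the ballot. Under *staggered approval voting*, each voter approves a prescribed number of alternatives and reports one utility. For every i.i.d. prior and all $n,m$, the winner obtains a constant fraction of the *optimal realized welfare*, in expectation over the utilities. The rule is deterministic and non-adaptive, and it uses no knowledge of the distribution.

### 1.2 Related Work

Anshelevich et al. (2021) survey worst-case distortion. For utilities that sum to one, the best randomized rule obtains a $\Theta(1/\sqrt m)$ fraction of the optimum (Boutilier et al., 2015; Ebadian et al., 2022). Boutilier et al. also show that expected welfare is a positional score when the prior is symmetric across alternatives and voters are i.i.d.

The closest antecedent of random-quota voting is due to Chakrabarty and Swamy (2014). They introduce *rank approximation* and give a randomized rule that approximates all scoring rules simultaneously within $O(\log n)$. We use their notion and their idea of randomizing over geometric levels of support. An $O(\log n)$ bound for expected *welfare* already follows from their result and that of Boutilier et al. Our contributions in Sections 3 and 4 are the reduction for expected *distortion*, the sharp constant for welfare, and matching lower bounds within the i.i.d. model. Bucklin's rule with a general quota appears in Brams and Kilgour (2001).

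Value queries were introduced by Amanatidis et al. (2021). In the worst case, a deterministic rule with one query per voter loses a factor $\Omega(m)$. Constant distortion takes $\Theta(\log m)$ queries per voter (Caragiannis and Fehrs, 2024; Amanatidis et al., 2026).

Caragiannis and Fehrs also study i.i.d. utilities, comparing the expected optimum with the expected welfare of the winner. Without queries the ratio is $\Omega(m)$. With one query per voter and a *known* distribution, they achieve a constant for Bernoulli utilities. For a known distribution with mean $\mu$ and variance $\sigma^2$, they achieve $O(\log m+\log(\sigma^2/\mu^2))$ by a randomized mechanism. They ask under what conditions on the distribution a constant is possible, and Theorem 5.2 shows that none are needed. Our way of tallying ballots extends their *implied social welfare*. Finally, Caragiannis et al. (2026) study prior-independent mechanisms for matching.

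## 2 Model and Preliminaries

There are $n$ voters and a set $A$ of $m\ge2$ alternatives. A *preference profile* $\boldsymbol\sigma$ gives the position $\mathrm{pos}_i(a)$ of each alternative $a$ in the ranking of each voter $i$. A *voting rule* $f$ maps profiles to lotteries over $A$. All $o(1)$ terms tend to zero as $r=\min\{n,m\}\to\infty$, uniformly in $n$ and $m$.

### 2.1 Expected Distortion and Expected Welfare

Voter $i$ has an *intensity vector* $v_i=(v_{i1}\ge\dots\ge v_{im}\ge0)$, and her utility for $a$ is $u_{ia}=v_{i,\mathrm{pos}_i(a)}$. We write $\mathrm{sw}(a)=\sum_iu_{ia}$ and $\mathrm{OPT}=\max_a\mathrm{sw}(a)$.

A *prior* is a joint distribution of $(v_1,\dots,v_n)$. It is *exchangeable* if it is invariant under permutations of the voters. The *i.i.d. prior* of Gonczarowski et al., in which each voter sorts $m$ independent draws from $\mathcal D$, is one example. The $v_i$ may also be independent draws from any distribution over sorted vectors, or they may share a common shock. They may even be $n$ adversarial vectors dealt to the voters in random order.

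Given a profile and a prior, the *expected distortion* and *expected welfare* of $a$ are
$$d(a)=\mathbb E\left[\frac{\mathrm{sw}(a)}{\mathrm{OPT}}\right],\qquad w(a)=\mathbb E[\mathrm{sw}(a)],$$
with $0/0=1$. Larger values are better, and both quantities extend linearly to lotteries. Statements about expected welfare assume finite means.

### 2.2 Approximately Optimal Rules

A rule that knows the prior can maximize $d$ or $w$. Following Gonczarowski et al., we call $f$ an *$\alpha$-EDMR* (expected-distortion-maximizing rule) for a prior if $d(f(\boldsymbol\sigma))\ge\alpha\max_ad(a)$ on every profile. We call it an *$\alpha$-EWMR* if the same holds for $w$.

Let $\beta_k(a)$ be the fraction of voters who rank $a$ in their top $k$ positions, and let $\beta_k^*=\max_a\beta_k(a)$. A *score vector* is a vector $s_1\ge\dots\ge s_m\ge s_{m+1}=0$. It gives $a$ the score
$$S_s(a)=\sum_is_{\mathrm{pos}_i(a)}=n\sum_{k=1}^m(s_k-s_{k+1})\beta_k(a).\tag{1}$$
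A rule is an *$\alpha$-rank approximation* if $\mathbb E[\beta_k(f(\boldsymbol\sigma))]\ge\alpha\beta_k^*$ for all $k$ and $\boldsymbol\sigma$. By (1), such a rule obtains an $\alpha$ fraction of the highest score under every score vector (Chakrabarty and Swamy, 2014).

## 3 From Expected Distortion to Positional Scores

Under an exchangeable prior, $w=S_s$ for $s_k=\mathbb E[v_{1k}]$. Expected distortion is harder to handle, because its denominator couples all the voters and depends on the whole profile. The key observation is that exchanging the intensities of two voters changes this denominator by at most a constant factor.

**Theorem 3.1.** *For every profile and every exchangeable prior, there are a score vector $s$ and a number $z\ge0$ such that, for all $a\in A$,*
$$z+S_s(a)\le d(a)\le z+3S_s(a).$$

**Proof.** Let $z=\Pr(\mathrm{OPT}=0)$ and $c_{ik}=\mathbb E[v_{ik}/\mathrm{OPT}]$, where this last ratio is taken to be zero when $\mathrm{OPT}=0$. Then $d(a)=z+\sum_ic_{i,\mathrm{pos}_i(a)}$, and $c_{ik}$ is nonincreasing in $k$.

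Fix voters $i\ne j$. Let $v'$ be obtained from $v=(v_1,\dots,v_n)$ by exchanging $v_i$ and $v_j$, keeping the rankings fixed. The favorite alternative of voter $i$ has welfare at least $v_{i1}$, so $v_{i1}\le\mathrm{OPT}(v)$, and likewise for $j$. Under $v'$, these two voters together contribute at most $v_{i1}+v_{j1}$ to any alternative. Hence
$$\mathrm{OPT}(v')\le\mathrm{OPT}(v)+v_{i1}+v_{j1}\le3\,\mathrm{OPT}(v).$$
Moreover, $\mathrm{OPT}(v')=0$ exactly when $\mathrm{OPT}(v)=0$. Since $v'$ and $v$ have the same distribution,
$$c_{jk}=\mathbb E\left[\frac{v'_{jk}}{\mathrm{OPT}(v')}\right]=\mathbb E\left[\frac{v_{ik}}{\mathrm{OPT}(v')}\right]\ge\frac{c_{ik}}3.$$
Thus $s_k=\min_jc_{jk}$ defines a score vector with $s_k\le c_{ik}\le3s_k$ for all $i$ and $k$. Summing over the voters completes the proof. ∎

The vector $s$ depends on both the prior and the profile. A rank approximation never needs to know it.

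**Corollary 3.2.** *An $\alpha$-rank approximation is an $\alpha$-EWMR and an $\frac\alpha3$-EDMR for every exchangeable prior.*

**Proof.** The first claim holds because $w$ is a score. For the second,
$$d(f(\boldsymbol\sigma))\ge z+\alpha\max_aS_s(a)\ge\frac\alpha3\max_ad(a).\qquad∎$$

## 4 Distribution-Independent Voting Rules

The plurality winner is ranked first by at least a $1/r$ fraction of the voters. Plurality is therefore a $\frac1r$-rank approximation, and hence a $\frac1r$-EWMR and a $\frac1{3r}$-EDMR. Gonczarowski et al. proved this welfare guarantee for i.i.d. priors and conjectured that it cannot be improved. We show in Appendix A that, for deterministic rules, this is essentially so.

**Theorem 4.1.** *Suppose a deterministic rule is an $\alpha$-EWMR for all i.i.d. priors on $[0,1]$, or an $\alpha$-EDMR for all of them. Then $\alpha\le(1+o(1))\left(\frac1n+\frac1m\right)$.*

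This matches plurality's welfare guarantee within a factor $2+o(1)$, and within $1+o(1)$ when $n/m$ tends to zero or infinity. Some slack is unavoidable, since majority is exactly optimal for $m=2$.

### 4.1 Random-Quota Voting

Randomization is useless when the prior is known. When it is unknown, randomization gives an exponential improvement.

For a quota $y\in(0,1]$, the *Bucklin winner* $b(y)$ is found by taking the smallest $k$ with $\beta_k^*\ge y$ and selecting an alternative that maximizes $\beta_k$. Since $\beta_k(a)$ is nondecreasing in $k$,
$$\beta_k(b(y))\ge y\quad\text{whenever }y\le\beta_k^*.\tag{2}$$

**Definition 4.2.** *Random-quota voting* elects $b(y)$ for a random quota $y$. With probability $\frac1{1+\ln r}$ the quota is $1/r$. The remaining probability has density $\frac1{(1+\ln r)y}$ on $(1/r,1]$.

**Theorem 4.3.** *For all $n,m$ and every exchangeable prior, random-quota voting is a $\frac1{3(1+\ln r)}$-EDMR and a $\frac1{1+\ln r}$-EWMR.*

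**Proof.** For every $k$ we have $\beta_k^*\ge\beta_1^*\ge1/r$. By (2),
$$\mathbb E[\beta_k(b(y))]\ge\frac1{1+\ln r}\left(\frac1r+\int_{1/r}^{\beta_k^*}y\cdot\frac{dy}y\right)=\frac{\beta_k^*}{1+\ln r}.$$
Now apply Corollary 3.2. ∎

One might hope that i.i.d. priors allow a better guarantee, because order statistics generate only rather smooth score vectors. They do not, as we prove in Appendix B.

**Theorem 4.4.** *There is a profile on which every lottery obtains, for some i.i.d. Bernoulli prior, at most a $\frac{1+o(1)}{\ln r}$ fraction of both $\max_ad(a)$ and $\max_aw(a)$.*

Random-quota voting is thus optimal up to a factor $1+o(1)$ for expected welfare, and up to $3+o(1)$ for expected distortion.

### 4.2 Guarantees in Terms of the Mean

A different quota distribution gives a guarantee that, like that of binomial voting, does not depend on $n$ or $m$.

**Theorem 4.5.** *Draw $y$ from the density $\frac1{y(1+\ln(1/y))^2}$ on $(0,1]$ and elect $b(y)$. For every exchangeable prior with utilities in $[0,1]$ and mean utility $\mu=\frac1m\sum_k\mathbb E[v_{1k}]>0$, this rule is a $(2+\ln(1/\mu))^{-2}$-EWMR.*

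**Proof.** Let $\varphi(x)=\int_0^x(1+\ln(1/y))^{-2}dy$. This function is increasing and convex, with $\varphi(0)=0$. By (2), $\mathbb E[\beta_k(b(y))]\ge\varphi(\beta_k^*)$.

Let $a$ maximize $w$, and put $x=w(a)/n\ge\mu$. For $s_k=\mathbb E[v_{1k}]$, the weights $s_k-s_{k+1}$ sum to at most one. By (1) and Jensen's inequality, the expected welfare of the rule is therefore at least $n\varphi(x)$. A second application of Jensen's inequality gives
$$\frac{\varphi(x)}x=\int_0^1\frac{dt}{(1+\ln(1/x)+\ln(1/t))^2}\ge\frac1{(2+\ln(1/x))^2}\ge\frac1{(2+\ln(1/\mu))^2}.\qquad∎$$

A distribution with median $\nu$ has $\mu\ge\nu/2$. The loss factor $2/\nu$ of binomial voting is thus replaced by $O(\log^2(2/\nu))$.

## 5 One Number per Voter

Rankings alone cannot give a constant guarantee. We now show that very little cardinal information can.

In this section the $nm$ utilities are drawn i.i.d. from a distribution $\mathcal D$ on $[0,\infty)$, and voters break ties uniformly at random. Expectations are *ex ante*, so they include the randomness of the rankings. The benchmark is OPT itself.

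An alternative can have high welfare for three reasons. The mean of $\mathcal D$ may be large, a single voter may have a huge utility, or several voters may happen to like the same alternative. To quantify the last possibility, let $K$ be the largest power of two not exceeding $\min\{n,\log_2m\}$, and define
$$\varepsilon_k=\frac kn\,m^{-1/k}\qquad\text{for }k\in\{1,2,4,\dots,K\}.$$
Roughly, some alternative will fall in the top $\varepsilon_k$ quantile of $\mathcal D$ for $k$ voters at once. We do not know which $k$ matters, so we devote a separate group of voters to each.

**Definition 5.1.** *Staggered approval voting* fixes disjoint groups of voters: $N_1$ of size $\lceil n/4\rceil$, and $N_k$ of size $\lfloor nk/(4K)\rfloor$ for $k=2,4,\dots,K$. Each voter in $N_k$ approves her $q_k=\max\{1,\lfloor m\varepsilon_k\rfloor\}$ favorite alternatives and reports her lowest utility among them. Each alternative she approves receives that many points. The alternative with the most points wins, with ties broken in a fixed order. The remaining voters, denoted $N_0$, are not consulted.

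The groups with $k\ge2$ contain fewer than $n/2$ voters in total, so the definition is valid. Note also that $q_1=1$.

**Theorem 5.2.** *There is an absolute constant $c>0$ such that, for all $n$, $m$ and $\mathcal D$, the winner $\hat a$ of staggered approval voting satisfies*
$$\mathbb E\left[\frac{\mathrm{sw}(\hat a)}{\mathrm{OPT}}\right]\ge c\qquad\text{and}\qquad\mathbb E[\mathrm{sw}(\hat a)]\ge c\,\mathbb E[\mathrm{OPT}].$$

The proof, in Appendix C, rests on two facts. First, the different values of $k$ contribute to OPT through their maximum rather than their sum. Second, a coincidence of order $k$ can still be found after discarding all but a $\Theta(k/K)$ fraction of the voters. These fractions are summable, so all values of $k$ can be served at once.

## 6 Discussion

We close with the limitations of our results and some further consequences.

### 6.1 Limitations

Exchangeability cannot simply be dropped from Theorem 4.3. Suppose $n=m$ voters have distinct favorites, and the only nonzero utility is that of one voter for her favorite. A rule that knows this voter is optimal. Any fixed lottery obtains at most $1/m$ of the optimum for some choice of the voter.

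Theorem 5.2 requires i.i.d. utilities, and it holds ex ante rather than on every profile. It is also an asymptotic statement: our proof gives only $c=10^{-7}$. We have not optimized this constant, nor have we closed the factor-3 gap between Theorems 4.3 and 4.4.

### 6.2 Benchmarks

Section 4 compares a rule with the best ordinal rule that knows the prior. Under the usual normalizations, random-quota voting also competes with OPT on every profile, as we prove in Appendix D.

**Theorem 6.1.** *Suppose the prior is exchangeable, utilities lie in $[0,1]$, each voter's utilities sum to at least one, and $n\ge m\ln m$. Then random-quota voting has expected distortion at least $\frac1{58(1+\ln m)}$ on every profile.*

In large elections, then, the classical $\sqrt m$ barrier relies on the adversary matching intensities to rankings. If the adversary chooses both but they are matched at random, the loss is logarithmic.

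### 6.3 Extensions

The proof of Theorem 3.1 applies unchanged to one-sided matching, where an agent's utility is determined by the position of her item. It needs only that each agent gets her favorite item in some outcome.

Chakrabarty and Swamy (2014) give a deterministic matching algorithm that, for every $k$, assigns a top-$k$ item to at least half as many agents as any matching does. By the argument of Corollary 3.2, their algorithm is a $\frac16$-EDMR for every exchangeable prior.

## A Proof of Theorem 4.1

In this appendix and the next, $r$ is sufficiently large and $g=\lceil16\ln r\rceil$. For $j\ge1$ with $gj(j+1)\le m$, let $\mathcal D_j$ be the Bernoulli distribution with mean $gj(j+1)/m$. Under $\mathcal D_j$, a voter who draws $X$ ones has utility one for exactly her top $X$ alternatives. Call her *typical* if $gj^2\le X<g(j+1)^2$.

**Lemma A.1.** *The number $Y$ of atypical voters satisfies $\mathbb E[Y]\le nr^{-3}$.*

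**Proof.** The variable $X$ is binomial with mean $\lambda=gj(j+1)$. By the Chernoff bounds,
$$\Pr(X<gj^2)\le e^{-(gj)^2/(2\lambda)}\le e^{-g/4},\qquad\Pr(X\ge g(j+1)^2)\le e^{-(g(j+1))^2/(3\lambda)}\le e^{-g/3}.$$
The sum of these probabilities is at most $2r^{-4}\le r^{-3}$. ∎

**Proof of Theorem 4.1.** Fix a set $C$ of $4g$ alternatives. All voters place $C$ in positions $2,\dots,4g+1$, with the same alternative $b$ in second place. The other alternatives share the first places evenly, so each is first for at most $h=\lceil n/(m-4g)\rceil$ voters. Note that
$$\frac1r\le\frac hn\le(1+o(1))\left(\frac1n+\frac1m\right).$$
Let $a$ be the alternative that the rule selects.

*Case 1: $a\notin C$.* Under $\mathcal D_1$ we have $\mathrm{sw}(a)\le h+Y$ and $n-Y\le\mathrm{sw}(b)\le\mathrm{OPT}\le n$. Lemma A.1 gives $w(a)/w(b)\le(1+o(1))h/n$.

By Markov's inequality, $Y\le nr^{-3/2}$ except with probability $r^{-3/2}$. Since $r^{-3/2}=o(h/n)$, it follows that $d(a)\le(1+o(1))h/n$ and $d(b)\ge1-o(1)$.

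*Case 2: $a\in C$.* Let $\mathcal D$ be the distribution of $U^{1/\gamma}$, where $U$ is uniform on $[0,1]$. Let $\gamma\to0$ with $n,m$ fixed, using the same uniform draws for all $\gamma$.

Almost surely,
$$\frac{\mathrm{sw}(a)}{\mathrm{OPT}}\le\frac{\sum_iv_{i2}}{\max_iv_{i1}}\to0,$$
so $d(a)\to0$ by bounded convergence. On the other hand, $\max_{a'}d(a')\ge1/m$ for every prior.

For welfare, the minimum of two draws from $\mathcal D$ has mean at most $2\gamma^2$. Hence $w(a)\le n\,\mathbb E[v_{12}]\le nm^2\gamma^2$. Meanwhile $\max_{a'}w(a')\ge n\gamma/(1+\gamma)$, which is the average over all alternatives. Both ratios therefore tend to zero. ∎

## B Proof of Theorem 4.4

Let $\ell=\ln r$, $J=\lfloor\ell^2-\ell^{3/2}\rfloor$, and $H=g(J+1)^2=O(\ell^5)$. For $1\le j\le J$, put
$$t_j=\frac nr\,\ell^6\left(1+\frac1\ell\right)^{j-1}.$$
For large $r$ we have $t_J\le n\ell^6e^{-\sqrt\ell}\le n$ and $m-J\ge\max\{H,m/2\}$.

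*The profile.* Choose alternatives $a_1,\dots,a_J$, and call the others *fillers*. The first $\lfloor t_j\rfloor$ voters place $a_j$ in position $gj^2$. All other voters place it below position $H$.

Fill the vacant positions among the top $H$, voter by voter, by cycling through the fillers. No ranking repeats a filler, since $m-J\ge H$. Each filler is in the top $H$ for at most
$$\left\lceil\frac{nH}{m-J}\right\rceil\le\frac{3Hn}r\le t_1$$
voters. Complete the rankings arbitrarily.

*Performance under $\mathcal D_j$.* Fix $j\le J$ and define
$$h_j(a)=\begin{cases}t_p&\text{if }a=a_p\text{ with }p\le j,\\0&\text{if }a=a_p\text{ with }p>j,\\t_1&\text{if }a\text{ is a filler.}\end{cases}$$
A typical voter has utility one in position $gj^2$, and utility zero from position $g(j+1)^2$ onward. Hence, for every $a$,
$$\mathrm{sw}(a)\le h_j(a)+Y,\qquad t_j-1-Y\le\mathrm{sw}(a_j)\le\mathrm{OPT}\le t_j+Y.$$

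By Lemma A.1, $\mathbb E[Y]\le t_1/r^2$, so $Y\le t_1/r$ except with probability $1/r$. Since $t_j\ge\ell^6$, we obtain $w(a_j)\ge(1-o(1))t_j$ and $d(a_j)\ge1-o(1)$. We also obtain, for every $a$,
$$\max\left\{\frac{w(a)}{w(a_j)},\frac{d(a)}{d(a_j)}\right\}\le(1+o(1))\frac{h_j(a)}{t_j}+O\left(\frac1r\right).\tag{3}$$

*Averaging over $j$.* Every alternative satisfies
$$\sum_{j=1}^J\frac{h_j(a)}{t_j}\le\sum_{p\ge0}\left(1+\frac1\ell\right)^{-p}=\ell+1.$$
For any lottery, therefore, some $j$ has $\mathbb E_a[h_j(a)/t_j]\le(\ell+1)/J=(1+o(1))/\ell$. Applying (3) with this $j$ proves the theorem. ∎

## C Proof of Theorem 5.2

Write $u_{ia}=Q(U_{ia})$, where the $U_{ia}$ are independent and uniform on $(0,1)$ and $Q$ is nonincreasing. Voters rank alternatives by increasing $U_{ia}$, which breaks ties in utility uniformly at random. Throughout, $k$ ranges over $\{1,2,4,\dots,K\}$. The numbers $\varepsilon_k$ increase with $k$, and they satisfy $\varepsilon_1=1/(nm)$ and $\varepsilon_k\le m^{-1/k}\le1/2$.

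We truncate utilities at $\tau=Q(\varepsilon_1)$. Let $\bar Q=\min\{Q,\tau\}$ and $\bar\mu=\int_0^1\bar Q$. Define
$$\bar M=\max_a\sum_i\bar Q(U_{ia}),\qquad R=\sum_{i,a}u_{ia}\mathbf 1[U_{ia}<\varepsilon_1],\qquad B=\max\Bigl\{n\bar\mu,\ \max_kkQ(\varepsilon_k)\Bigr\}.$$
Then $\mathrm{OPT}\le\bar M+R$.

A voter never awards an alternative more points than her utility for it. Consequently,
$$\mathrm{sw}(\hat a)\ge\text{the number of points of any alternative.}\tag{4}$$

Our first lemma is in the spirit of the moment estimates of Latała (1997). We prove it directly.

**Lemma C.1.** $\mathbb E[\bar M]\le12B$.

**Proof.** If $B=0$, then $\tau=0$ and the claim is trivial. Otherwise we use the following consequence of Jensen's inequality. For identically distributed $X_1,\dots,X_m$ and any $\theta>0$,
$$\mathbb E\Bigl[\max_aX_a\Bigr]\le\frac{\ln m+\ln\mathbb E[e^{\theta X_1}]}\theta.\tag{5}$$
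Split $\bar Q=Q^++Q^-$, where $Q^+(x)=\bar Q(x)\mathbf 1[x<\varepsilon_K]$.

*The part $Q^+$.* Take $\theta=\ln m/(2B)$. We have $Q^+\le B$ everywhere, and $Q^+\le B/k$ on $[\varepsilon_k,\varepsilon_{2k})$ for $k<K$. Therefore
$$\mathbb E[e^{\theta Q^+(U)}]-1\le\varepsilon_1m^{1/2}+\sum_{k<K}\varepsilon_{2k}m^{1/(2k)}\le\frac1n+\sum_{k<K}\frac{2k}n\le\frac{2K}n.$$
By independence across voters, (5), and $K\le\log_2m$,
$$\mathbb E\Bigl[\max_a\sum_iQ^+(U_{ia})\Bigr]\le\frac{\ln m+2K}\theta\le2B\left(1+\frac2{\ln2}\right)\le8B.$$

*The part $Q^-$.* Here $Q^-\le Q(\varepsilon_K)\le B/K$. If $2K>n$, then every sum $\sum_iQ^-(U_{ia})$ is at most $2B$.

Otherwise $2K>\log_2m$, by the choice of $K$. Take $\theta=K/B$. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E\bigl[e^{\theta\sum_iQ^-(U_{ia})}\bigr]\le e^{2\theta n\bar\mu}\le e^{2K}.$$
Now (5) bounds the expected maximum by $B(\ln m+2K)/K\le4B$.

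Adding the two parts proves the lemma. ∎

**Lemma C.2.** *If $k\ge1024$, then with probability at least $7/8$ some alternative receives at least $kQ(\varepsilon_k)/64$ points.*

**Proof.** Write $\varepsilon=\varepsilon_k$, $q=q_k$, $\lambda=m\varepsilon$, and $h=k/64$, which is an integer. Since $nk/(4K)\ge1$, we have $|N_k|\ge nk/(8K)$.

Call a voter $i\in N_k$ *useful* if at least $q$ of her variables $U_{ia}$ are at most $\varepsilon$. A useful voter reports a utility of at least $Q(\varepsilon)$. It thus suffices to find an alternative approved by $h$ useful voters.

*Counting useful voters.* Let $\pi$ be the probability that a voter is useful. If $\lambda\ge1$, then $q\ge\lambda/2$ and $\pi\ge1/2$, because a binomial variable with mean $\lambda$ is at least $\lfloor\lambda\rfloor$ with probability at least $1/2$ (Kaas and Buhrman, 1980). If $\lambda<1$, then $q=1$ and $\pi\ge1-e^{-\lambda}\ge\lambda/2$. In both cases,
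$$\pi\ge\tfrac12\min\{1,\lambda\}\qquad\text{and}\qquad\pi q\ge\lambda/4.$$

We have $n\ge K$ and $n\lambda=km^{1-1/k}\ge2\sqrt m\ge K$. The number $V$ of useful voters is therefore binomial with
$$\mathbb E[V]\ge\frac k{16K}\min\{n,n\lambda\}\ge\frac k{16}.$$
By Chebyshev's inequality, $V\ge\mathbb E[V]/2$ except with probability at most $64/k\le1/16$.

Condition on any set of useful voters for which this holds. Then $V\ge2h$, and
$$\frac{Vq}m\ge\frac{|N_k|\pi q}{2m}\ge\frac{|N_k|\varepsilon}8\ge h\cdot\frac kK\,m^{-1/k}\ge h\,m^{-2/k}.\tag{6}$$
The last step uses $k/K\ge1/x\ge2^{-x}=m^{-1/k}$, where $x=(\log_2m)/k$.

*Finding a common alternative.* Usefulness depends only on a voter's sorted draws, which are independent of her ranking. The useful voters thus approve independent, uniformly random $q$-subsets of $A$.

Form $h$ disjoint blocks of $\lfloor V/h\rfloor\ge V/(2h)$ useful voters each. A block *covers* $a$ if one of its members approves $a$. By (6), this happens with probability at least
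$$1-\exp\left(-\tfrac12m^{-2/k}\right)\ge\tfrac14m^{-2/k}\ge m^{-4/k}.$$
The number $Z$ of alternatives covered by all blocks therefore satisfies $\mathbb E[Z]\ge m^{1-4h/k}=m^{15/16}$.

A voter omits two given alternatives with probability
$$\frac{(m-q)(m-q-1)}{m(m-1)}\le\left(1-\frac qm\right)^2.$$
So the events that a block misses $a$ and that it misses $a'\ne a$ have nonpositive covariance, and so do their complements. Multiplying over the independent blocks, the same holds for the events that $a$ and $a'$ are covered by all blocks.

Hence $\mathrm{Var}(Z)\le\mathbb E[Z]$. Chebyshev's inequality gives $\Pr(Z=0)\le m^{-15/16}\le1/16$, since $m\ge2^k$. ∎

**Lemma C.3.** *If $B>512\tau$, then $\Pr(\mathrm{sw}(\hat a)\ge B/64)\ge7/8$.*

**Proof.** Suppose first that $B=kQ(\varepsilon_k)$ for some $k$. Since $Q(\varepsilon_k)\le\tau$, we have $k>512$, and so $k\ge1024$. The claim follows from Lemma C.2 and (4).

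Otherwise $B=n\bar\mu$. Since $\bar\mu\le\tau$, we have $n>512$, and so $|N_0|\ge n/4-1\ge n/8$. The winner is independent of the utilities of $N_0$. Thus $X=\sum_{i\in N_0}\bar Q(U_{i\hat a})$ is a sum of independent variables in $[0,\tau]$, with $\mathbb E[X]\ge B/8$ and $\mathrm{Var}(X)\le\tau\,\mathbb E[X]$. By Chebyshev's inequality, $\mathrm{sw}(\hat a)\ge X\ge B/16$ except with probability at most $32\tau/B<1/16$. ∎

**Proof of Theorem 5.2.** Let $\mathcal E$ be the event that exactly one pair $(i,a)$ has $U_{ia}<\varepsilon_1$, and that this voter $i$ belongs to $N_1$. On $\mathcal E$, she approves $a$ and reports $u_{ia}=R\ge\tau$. By (4), $\mathrm{sw}(\hat a)\ge R$ on $\mathcal E$.

Put $p=\frac{|N_1|}n(1-\varepsilon_1)^{nm-1}\ge\frac1{4e}$. Summing over the possible pairs gives $\Pr(\mathcal E)=p$ and $\mathbb E[R\mathbf 1_{\mathcal E}]=p\,\mathbb E[R]$. Since also $\mathbb E[R]=nm\int_0^{\varepsilon_1}Q\ge\tau$, we have
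$$\tau\le\mathbb E[R]\le4e\,\mathbb E[\mathrm{sw}(\hat a)].\tag{7}$$

*Case 1: $B\le512\tau$.* By Lemma C.1 and (7),
$$\mathbb E[\mathrm{OPT}]\le12B+\mathbb E[R]\le4e(12\cdot512+1)\,\mathbb E[\mathrm{sw}(\hat a)].$$

By Markov's inequality, $\Pr(\bar M>96eB)\le\frac1{8e}$. So with probability at least $\frac1{8e}$, the event $\mathcal E$ occurs and $\bar M\le96eB\le96e\cdot512R$. In that event,
$$\frac{\mathrm{sw}(\hat a)}{\mathrm{OPT}}\ge\frac1{1+96e\cdot512}.$$

*Case 2: $B>512\tau$.* Lemma C.3 gives $\mathbb E[\mathrm{sw}(\hat a)]\ge7B/512$. By Lemma C.1 and (7),
$$\mathbb E[\mathrm{OPT}]\le\left(\frac{12\cdot512}7+4e\right)\mathbb E[\mathrm{sw}(\hat a)].$$

Next, $\Pr(R=0)\ge(1-\frac1{nm})^{nm}\ge\frac14$, and Markov's inequality gives $\Pr(\bar M>192B)\le\frac1{16}$. So with probability at least $\frac14-\frac1{16}-\frac18=\frac1{16}$, we have both $\mathrm{OPT}\le192B$ and $\mathrm{sw}(\hat a)\ge B/64$.

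In each case, both inequalities of the theorem hold with $c=10^{-7}$. ∎

## D Proof of Theorem 6.1

We use Proposition 1.1 of Chatterjee (2007). It states that if $x_{ij}\in[0,1]$, $\pi$ is a uniformly random permutation, and $X=\sum_ix_{i\pi(i)}$, then for all $t\ge0$,
$$\Pr(|X-\mathbb E[X]|\ge t)\le2\exp\left(-\frac{t^2}{4\,\mathbb E[X]+2t}\right).$$

Condition on the multiset of intensity vectors. They are then dealt to the voters in uniformly random order. This is again an exchangeable prior, and it suffices to prove the theorem for it.

Let $W=\max_aw(a)$, so that $W\ge n/m\ge\ln m$. Each $\mathrm{sw}(a)$ has the form of $X$ above. For $t\ge2W$, a union bound therefore gives $\Pr(\mathrm{OPT}\ge W+t)\le2me^{-t/4}$. Integrating,
$$\mathbb E[(\mathrm{OPT}-29W)_+]\le8me^{-7W}\le8m^{-6}\le\frac18\le\frac W{2(1+\ln m)}.$$

For every $a$, the inequality $\mathrm{sw}(a)\le\mathrm{OPT}$ implies
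$$\frac{\mathrm{sw}(a)}{\mathrm{OPT}}\ge\frac{\mathrm{sw}(a)-(\mathrm{OPT}-29W)_+}{29W}.$$
By Theorem 4.3, random-quota voting has expected welfare at least $W/(1+\ln m)$. Taking expectations in the last display shows that its expected distortion is at least $\frac1{58(1+\ln m)}$. ∎
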